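# A short proof of well-posedness for the damped equations of stellar oscillations in ℝ³

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halla proved that the damped time-harmonic equations of stellar oscillations, with rotation, background flow and self-gravity, are well posed in $\mathbb R^3$ when the Mach number is below a threshold $\cos\theta\le1$ that depends on the coefficients. We give a short proof using one explicit test function, Plancherel's theorem and the Lax–Milgram lemma. It needs less regularity and works for every Mach number below $1$. We also show that the threshold $1$ is sharp.

## 1. Setting and results

### 1.1 The problem

The equations of Lynden-Bell and Ostriker [8], with the damping term of [2], are

$$
\begin{aligned}
-\nabla(c^2\rho\operatorname{div}u+\nabla p\cdot u)+\nabla p\operatorname{div}u+(\operatorname{Hess}p-\rho\operatorname{Hess}\phi)u\qquad&\\
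-\rho\nabla\psi-\rho(\omega+i\partial_b+i\Omega\times)^2u-i\omega\gamma\rho u&=\rho f,\\
-\tfrac1{4\pi G}\Delta\psi+\operatorname{div}(\rho u)&=0
\end{aligned}
\tag{1}
$$

in $\mathbb R^3$. The unknowns are the displacement $u$ and the perturbation $\psi$ of the gravitational potential. Throughout, $\omega\in\mathbb R\setminus\{0\}$, $\Omega\in\mathbb R^3$ and $G>0$. We make the standing assumptions of [1, §2.1]:

- The density $\rho$, sound speed $c$ and damping $\gamma$ belong to $L^\infty(\mathbb R^3;\mathbb R)$. We have $c\ge c_0>0$ and $\gamma\ge\gamma_0>0$, and $\rho$ has a positive lower bound on every ball.
- The pressure $p$ and potential $\phi$ belong to $W^{2,\infty}_{\rm loc}(\mathbb R^3;\mathbb R)$. The vector field $q=\nabla p/(c^2\rho)$ and the real symmetric matrix field $m=\operatorname{Hess}\phi-\rho^{-1}\operatorname{Hess}p+c^2qq^\top$ are bounded.
- The flow $b\in L^\infty(\mathbb R^3;\mathbb R^3)$ satisfies $\operatorname{div}(\rho b)\in L^2$ and $\operatorname{supp}b\subset B_{r_1}=\{|x|<r_1\}$ for some $r_1>0$.

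The Mach number is $M=\|b/c\|_{L^\infty}$.

We write $\langle u,u'\rangle=\int\rho\,u\cdot\overline{u'}\,dx$ and $\|u\|$ for the inner product and norm of the weighted space $L^2_\rho$, for scalars and vectors alike. Unweighted norms and inner products carry the subscript $L^2$.

For $u\in L^2_{\rm loc}$, the derivative along the flow is defined as a distribution by

$$
\rho\,\partial_bu_j=\operatorname{div}(u_j\rho b)-u_j\operatorname{div}(\rho b).
$$

This definition has two elementary consequences:

$$
\partial_bu=0\ \text{ if }u=0\text{ a.e. on }\operatorname{supp}b,
\qquad
\partial_bu=(b\cdot\nabla)u\ \text{ if }u\in H^1 .
\tag{2}
$$

In the first case both products in the definition vanish. The second is the product rule for smooth $u$, and extends to $H^1$ by density.

The solution space is $Y=X\times\Psi$, where

$$
\begin{aligned}
X&=\{u\in (L^2_\rho)^3:\ \operatorname{div}u\in L^2_\rho,\ \partial_bu\in (L^2_\rho)^3\},\\
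\Psi&=\Big\{\psi\in H^1_{\rm loc}:\ \nabla\psi\in (L^2)^3,\ \int_{B_{r_1}}\psi\,dx=0\Big\}.
\end{aligned}
$$

For $U=(u,\psi)$ we use the norm

$$
\|U\|_Y^2=\|c\operatorname{div}u\|^2+\|\partial_bu\|^2+\|u\|^2+\tfrac1{4\pi G}\|\nabla\psi\|_{L^2}^2,
$$

which is equivalent to the one in [1]. The space $Y$ is complete: weak derivatives are closed under $L^2_{\rm loc}$ convergence, and Poincaré's inequality controls $\psi$ on every ball.

Put $J=\omega+i\Omega\times$, a constant matrix, and $L=i\partial_b+J$. The sesquilinear form of [1, §2.2] is

$$
\begin{aligned}
a(U,U')={}&\langle c^2(\operatorname{div}u+q\cdot u),\operatorname{div}u'+q\cdot u'\rangle-\langle Lu,Lu'\rangle-\langle mu,u'\rangle\\
&-i\omega\langle\gamma u,u'\rangle-\langle\nabla\psi,u'\rangle-\langle u,\nabla\psi'\rangle+\tfrac1{4\pi G}\langle\nabla\psi,\nabla\psi'\rangle_{L^2}.
\end{aligned}
$$

It is bounded on $Y$, so it defines a bounded operator $A:U\mapsto a(U,\cdot)$ from $Y$ to its antidual $Y^*$. As in [1], a solution of (1) means an element $U\in Y$ with $a(U,U')=\langle f,u'\rangle$ for all $U'\in Y$. Mass conservation, $\operatorname{div}(\rho b)=0$, is used to derive this formulation but is not needed below.

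### 1.2 Previous results

Halla and Hohage [2] proved well-posedness on bounded domains. The whole-space result is the following.

**Theorem (Halla [1, Theorem 4.3]).** *Let $r_1<r_2<r_3$ and $c,\rho\in W^{1,\infty}(B_{r_3})$. If $M^2<1/(1+\tan^2\theta)$, then $A$ is bijective.*

The angle $\theta\in[0,\pi/2)$ is defined through the numerical range of $m+i\omega\gamma$. For $\omega>0$ it is given by

$$
\tan\theta=\sup_{B_{r_2}}\frac{\max\{0,-\lambda_{\min}(m)\}}{\omega\gamma}.
$$

Halla's proof shows that $A$ is injective and Fredholm of index zero. It uses a three-part decomposition of $X$ adapted to $\operatorname{div}+\,q\,\cdot$, regularity theory for Neumann problems on a ball and an annulus, and a variable complex phase in a transition layer. It also needs several compact corrections, a splitting of $\Psi$ and a Schur complement.

The later papers [3, 4, 5] analyze discretizations on bounded domains without the unknown $\psi$. They too use decompositions and compact perturbations. I know of no other proof of the whole-space theorem.

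### 1.3 What is new

**Theorem 1.** *Suppose that $c^2\rho$ is continuous in a neighborhood of $\operatorname{supp}b$ and that $M<1$. Then $A:Y\to Y^*$ is an isomorphism. In particular, for every $f\in (L^2_\rho)^3$, problem (1) has a unique solution $U\in Y$, and $\|U\|_Y\le C\|f\|$.*

Halla's hypotheses imply these, so Theorem 1 contains his theorem. It also removes $\theta$ and weakens the regularity assumption.

The main contribution is the proof, given in full in Section 2. It uses no compactness, Fredholm theory or auxiliary boundary value problem. The atmosphere and self-gravity need no separate treatment.

Two supplements follow, neither of which is needed for Theorem 1. Section 3 applies the same argument to the coupled interior–exterior system of [1, §5]. Section 4 shows that, for locally Lipschitz $\rho,c,b$, the operator $A$ is bijective **if and only if** $M<1$.

**Sources of ideas.** Testing with $TU$ for an isomorphism $T$ is the T-coercivity method [6, 7]. From [2] we take the idea of reversing the sign of the divergence-free part of $u$ and controlling the gradient part by its divergence. Combining real and imaginary parts is classical for wave equations with absorption.

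The new observation is that a large imaginary multiple of $U$, added to the test function, absorbs every term that contains an undifferentiated $u$, whether or not that term is compact. It also makes $T$ invertible. The sign reversal therefore only has to hold to leading order, and an explicit formula achieves this.

## 2. Proof of Theorem 1

The letter $C$ denotes constants that do not depend on the functions being estimated.

### 2.1 Damping absorbs lower-order terms

**Lemma 1.** *Let $a$ be a bounded sesquilinear form on a complex Hilbert space $Y$, let $|\cdot|_0$ be a seminorm on $Y$, and let $S:Y\to Y$ be bounded and linear. Suppose there are $\varepsilon,\delta,C>0$ such that, for all $U\in Y$,*

$$
-\omega\operatorname{Im}a(U,U)\ge\varepsilon|U|_0^2, \tag{3}
$$

$$
\operatorname{Re}a(U,SU)\ge\delta\|U\|_Y^2-C\|U\|_Y|U|_0 . \tag{4}
$$

*Then $U\mapsto a(U,\cdot)$ is an isomorphism from $Y$ to $Y^*$.*

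*Proof.* Put $T=S-i\lambda\omega I$, where $\lambda$ is so large that $\lambda|\omega|>\|S\|$ and $\lambda\varepsilon\ge C^2/(2\delta)$. Then $T$ is invertible by the Neumann series. Since $a$ is antilinear in its second argument,

$$
\begin{aligned}
\operatorname{Re}a(U,TU)&=\operatorname{Re}a(U,SU)-\lambda\omega\operatorname{Im}a(U,U)\\
&\ge\delta\|U\|_Y^2-C\|U\|_Y|U|_0+\lambda\varepsilon|U|_0^2\ \ge\ \tfrac\delta2\|U\|_Y^2 .
\end{aligned}
$$

Let $F\in Y^*$. By the Lax–Milgram lemma there is a unique $U$ with $a(U,TU')=F(TU')$ for all $U'\in Y$, and $\|U\|_Y\le2\delta^{-1}\|T\|\,\|F\|_{Y^*}$. Since $T$ is onto, this equation is equivalent to $a(U,\cdot)=F$. ∎

### 2.2 An explicit sign reversal

Fix $\kappa$ with $M<\kappa<1$.

**Lemma 2.** *Under the hypotheses of Theorem 1, there is a bounded linear operator $R:X\to X$ such that*

$$
\|Ru\|+\|c\operatorname{div}(Ru-u)\|\le C\|u\|, \tag{5}
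$$

$$
\|\partial_b(Ru+u)\|\le2\kappa\|c\operatorname{div}u\|+C\|u\|. \tag{6}
$$

*Proof.* Choose $\chi\in C_c^\infty(\mathbb R^3;[0,1])$ equal to $1$ on $\operatorname{supp}b$ and supported in an open set where $c\sqrt\rho$ is continuous. Since $M/\kappa<1$, the Weierstrass approximation theorem gives a real polynomial $g$ with

$$
(M/\kappa)\,c\sqrt\rho<g<c\sqrt\rho\qquad\text{on }\operatorname{supp}\chi .
$$

The functions $\alpha=\chi/g$ and $\beta=\chi g$, extended by zero, belong to $C_c^\infty(\mathbb R^3)$. Since $|b|\le Mc$, they satisfy

$$
\alpha\beta=1\ \text{ on }\operatorname{supp}b,\qquad |\alpha|\sqrt\rho\,|b|\le\kappa,\qquad|\beta|\le c\sqrt\rho . \tag{7}
$$

Let $Q$ be the Fourier multiplier on $L^2(\mathbb R^3)^3$ with symbol $\xi\xi^\top/|\xi|^2$, and let $P=I-Q$ be the Leray projection. Both are contractions on $L^2$. For $h\in (L^2)^3$ we have $\xi\cdot\widehat{Ph}=0$ and $|\xi|\,|\widehat{Qh}|=|\xi\cdot\hat h|$. Hence, by Plancherel's theorem,

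$$
\operatorname{div}Ph=0,\qquad\text{and}\qquad\|\nabla Qh\|_{L^2}=\|\operatorname{div}h\|_{L^2}\ \text{ if }\operatorname{div}h\in L^2 . \tag{8}
$$

Define

$$
\boxed{\,Ru=u-2\alpha\,P(\beta u).\,}
$$

On $\operatorname{supp}\chi$ the weighted and unweighted norms are equivalent, so $\|\beta u\|_{L^2}+\|\nabla\beta\cdot u\|_{L^2}\le C\|u\|$. By (8), $\operatorname{div}(Ru-u)=-2\nabla\alpha\cdot P(\beta u)$. These two facts give (5).

Next put $z=Q(\beta u)$. Then $\|z\|_{L^2}\le C\|u\|$. By (8) and (7), $z\in H^1$ and

$$
\|\nabla z\|_{L^2}=\|\beta\operatorname{div}u+\nabla\beta\cdot u\|_{L^2}\le\|c\operatorname{div}u\|+C\|u\| .
$$

We have $Ru+u=2(1-\alpha\beta)u+2\alpha z$, and the first summand vanishes on $\operatorname{supp}b$. So (2) gives

$$
\partial_b(Ru+u)=2\alpha\,(b\cdot\nabla)z+2(b\cdot\nabla\alpha)z .
$$

By (7), the $L^2_\rho$ norm of the right side is at most $2\kappa\|\nabla z\|_{L^2}+C\|u\|$. This proves (6).

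Together, (5) and (6) show that $R$ maps $X$ boundedly into $X$. ∎

### 2.3 Conclusion

We apply Lemma 1 with $|U|_0=\|u\|$ and $S(u,\psi)=(Ru,\psi)$.

Apart from the damping term, $a$ is Hermitian. Hence

$$
-\omega\operatorname{Im}a(U,U)=\omega^2\langle\gamma u,u\rangle\ge\omega^2\gamma_0\|u\|^2, \tag{9}
$$

which is (3).

To prove (4), write $a=a_0+a_1$, where

$$
\begin{aligned}
a_0(U,U')={}&\langle c\operatorname{div}u,c\operatorname{div}u'\rangle-\langle\partial_bu,\partial_bu'\rangle+\tfrac1{4\pi G}\langle\nabla\psi,\nabla\psi'\rangle_{L^2},\\
a_1(U,U')={}&\langle c^2\operatorname{div}u,q\cdot u'\rangle+\langle c^2q\cdot u,\operatorname{div}u'+q\cdot u'\rangle-\langle i\partial_bu,Ju'\rangle-\langle Ju,Lu'\rangle\\
&-\langle(m+i\omega\gamma)u,u'\rangle-\langle\nabla\psi,u'\rangle-\langle u,\nabla\psi'\rangle .
\end{aligned}
$$

Every term of $a_1$ contains an undifferentiated $u$ or $u'$. All coefficients, including $\rho$, are bounded. Therefore

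$$
|a_1(U,SU)|\le C\big(\|U\|_Y\|Ru\|+\|u\|\,\|SU\|_Y\big)\le C\|U\|_Y\|u\| .
$$

For $a_0$ we have the identity

$$
a_0(U,SU)=\|U\|_Y^2-\|u\|^2+\langle c\operatorname{div}u,c\operatorname{div}(Ru-u)\rangle-\langle\partial_bu,\partial_b(Ru+u)\rangle .
$$

Using (5), (6) and $2st\le s^2+t^2$, we obtain

$$
\begin{aligned}
\operatorname{Re}a(U,SU)&\ge\|U\|_Y^2-2\kappa\|\partial_bu\|\,\|c\operatorname{div}u\|-C\|U\|_Y\|u\|\\
&\ge(1-\kappa)\|U\|_Y^2-C\|U\|_Y\|u\| .
\end{aligned}
\tag{10}
$$

This is (4), and Theorem 1 follows from Lemma 1. ∎

**Remark (why $\theta$ disappears).** Write $u=v+w$, with $v$ the gradient part and $w$ the essentially divergence-free part. In the flow region, the proof in [1] tests with a complex multiple of $v-w$, up to compact corrections. The phase makes the damping visible. It also leaves a cross term between $\partial_bv$ and $\partial_bw$, which is the source of $\tan\theta$. Our test function is essentially $(v-w)-i\lambda\omega(v+w)$. Its second summand contributes only the damping term to the real part, so $\lambda$ may be arbitrarily large.

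## 3. Other formulations

### 3.1 The Cowling approximation and bounded domains

Setting $\psi=\psi'=0$ in Section 2.3 proves that the Cowling form $a((u,0),(u',0))$ defines an isomorphism $X\to X^*$ under the hypotheses of Theorem 1. This contains [1, Proposition 3.4].

Now let $D\supset\operatorname{supp}b$ be a bounded open Lipschitz domain. Define $X(D)$ and the Cowling form $a_D$ by restricting all integrals to $D$. Choose $\chi$ with support in $D$, and extend $\beta u$ by zero. Then Lemma 2, (9) and (10) hold on $X(D)$ with the same proofs.

Moreover, $Ru=u$ near $\partial D$, so $R$ preserves the boundary condition $\nu\cdot u=0$, where $\nu$ is the outer normal. Thus the continuous problem of [3, 4, 5] is also well posed under the hypotheses of Theorem 1. We make no claim about discretizations, or about flows that reach the boundary, which [2] allows.

### 3.2 The coupled system

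For a spherically symmetric atmosphere, [1, §5] replaces the Cowling equation outside a ball $B=B_{r_2}$, $r_2>r_1$, by a scalar equation. Let $E=\mathbb R^3\setminus\overline B$ and

$$
\mu=e^{2\eta}/\rho,\qquad N=(m+J^*J+i\omega\gamma)^{-1}.
$$

Here $\eta$ is a radial potential of $q$. We only use that it is real and continuous on $\overline E$. The matrix $m+J^*J$ is Hermitian and bounded, so $N$ and $N^{-1}$ are bounded.

Let $V$ be the Hilbert space of functions $v\in H^1_{\rm loc}(E)$ with $\int_E\mu(|v|^2+|\nabla v|^2)<\infty$. For $U=(u,v)$ in $Z=X(B)\times V$, the coupled form is

$$
a_{\rm cp}(U,U')=a_B(u,u')+[\nu\cdot u,v']+\overline{[\nu\cdot u',v]}+\int_E\mu\big(N\nabla v\cdot\nabla\overline{v'}-c^{-2}v\overline{v'}\big).
$$

Here $[\cdot,\cdot]$ is the sesquilinear pairing of $H^{-1/2}(\partial B)$ with $H^{1/2}(\partial B)$. The form is bounded by the trace theorems for $H(\operatorname{div})$ and $H^1$. The following result contains [1, Proposition 5.4].

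**Theorem 2.** *Under the hypotheses of Theorem 1, $a_{\rm cp}$ defines an isomorphism $Z\to Z^*$.*

*Proof.* We apply Lemma 1 with $S(u,v)=(Ru,-v)$, where $R$ is chosen as in Section 3.1 for $D=B$. We use the seminorm and equivalent norm

$$
|U|_0^2=\|u\|^2+\int_E\mu|\nabla v|^2,\qquad
\|U\|_Z^2=|U|_0^2+\|c\operatorname{div}u\|^2+\|\partial_bu\|^2+\int_E\mu c^{-2}|v|^2,
$$

where the norms of $u$ and its derivatives are taken over $B$.

In $a_{\rm cp}(U,U)$ the two boundary terms have a real sum. For $y\in\mathbb C^3$, substituting $y=(m+J^*J+i\omega\gamma)Ny$ in the second factor gives

$$
-\omega\operatorname{Im}(Ny\cdot\overline y)=\omega^2\gamma|Ny|^2\ge\omega^2\gamma_0\|N^{-1}\|_{L^\infty}^{-2}|y|^2 .
$$

Together with (9), this proves (3).

In $a_{\rm cp}(U,SU)$ the boundary terms sum to $-[\nu\cdot u,v]+\overline{[\nu\cdot u,v]}$, which is purely imaginary. The exterior integral has real part at least $\int_E\mu c^{-2}|v|^2-C|U|_0^2$. Adding (10) for $a_B$, and using $|U|_0\le\|U\|_Z$, gives (4) with $\delta=1-\kappa$. ∎

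## 4. The subsonic condition is sharp

Halla and Hohage [2] showed in one space dimension that the problem changes character when the flow is not subsonic. In the present setting, a single sonic point destroys well-posedness.

**Theorem 3.** *Suppose that, near a point $x_0$, the functions $\rho$ and $b$ are Lipschitz and $c$ is continuous. If $|b(x_0)|\ge c(x_0)$, then the range of $A$ is not closed.*

*Consequently, if $\rho,b$ are locally Lipschitz and $c$ is continuous on $\mathbb R^3$, then $A$ is bijective if and only if $M<1$.*

*Proof.* The operator $A$ is injective. Indeed, $AU=0$ gives $u=0$ by (9), and then $a(U,U)=0$ gives $\psi=0$. By the open mapping theorem, it suffices to show that $A$ is not bounded below.

Choose a real unit vector $\xi$ with $b(x_0)\cdot\xi=c(x_0)$. Put $s=b\cdot\xi$ and $e_n(x)=e^{in\xi\cdot x}$. Given $\varepsilon>0$, choose a ball $D$ about $x_0$ on which $\rho$ and $b$ are Lipschitz, $s\ge c(x_0)/2$, and $|1-s^2/c^2|\le\varepsilon$.

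Let the scalar $h$ and the vector field $k$ be Lipschitz with compact support in $D$. By mollification, the definitions of the weak derivatives extend to compactly supported Lipschitz test functions. For $u'\in X$ they give

$$
\langle he_n,\operatorname{div}u'\rangle=-in\langle h\xi e_n,u'\rangle-\langle\rho^{-1}\nabla(\rho h)\,e_n,u'\rangle, \tag{11}
$$

$$
\langle ke_n,\partial_bu'\rangle=-in\langle ske_n,u'\rangle-\langle\tilde ke_n,u'\rangle,\qquad\tilde k_j=\rho^{-1}\operatorname{div}(k_j\rho b). \tag{12}
$$

Below, $o(1)$ refers to $n\to\infty$ and is uniform over $\|U'\|_Y\le1$. For each fixed $g\in L^2(D)^3$, extended by zero, we have

$$
\langle ge_n,u'\rangle=o(1). \tag{13}
$$

For $g\in C_c^\infty(D)^3$, this follows from (12) with $k=g/s$ after division by $n$. The general case follows by density.

Take $\zeta\in C_c^\infty(D)$ with $\|c\zeta\|=1$, and set $u_n=(in)^{-1}\zeta e_n\xi$ and $U_n=(u_n,0)$. In $L^2_\rho$,

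$$
u_n=O(1/n),\qquad\operatorname{div}u_n=\zeta e_n+O(1/n),\qquad\partial_bu_n=s\zeta e_n\xi+O(1/n).
$$

In particular, $\liminf\|U_n\|_Y\ge1$. These expansions and (13) show that $a_1(U_n,U')=o(1)$. Hence

$$
a(U_n,U')=\langle c^2\zeta e_n,\operatorname{div}u'\rangle-\langle s\zeta e_n\xi,\partial_bu'\rangle+o(1).
$$

Apply (11) with $h=s^2\zeta$ and (12) with $k=s\zeta\xi$. The two terms carrying the factor $n$ coincide, and the other terms on the right sides are $o(1)$ by (13). Thus

$$
a(U_n,U')=\big\langle(1-s^2/c^2)\,c\zeta e_n,\ c\operatorname{div}u'\big\rangle+o(1).
$$

It follows that $\limsup\|AU_n\|_{Y^*}\le\varepsilon$. Since $\varepsilon$ was arbitrary, $A$ is not bounded below.

For the last assertion, $|b|/c$ is continuous with compact support, so it attains its maximum $M$. If $M\ge1$, the first assertion shows that $A$ is not onto. If $M<1$, Theorem 1 applies. ∎
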